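# Nonlinear Waveforms through the Fission of a White Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the fully nonlinear waveform of a vacuum white hole which fissions rapidly. Without assuming any symmetry, we prove that the exterior extends to a smooth null infinity until each horizon generator pinches off, which carries the waveform past the fission. The radiated energy exceeds the mass of the hole, so these spacetimes have no regular interior. We then construct white holes which do have one. They receive no incoming radiation, emit all but an arbitrarily small part of their mass in a prescribed waveform, and fission in view of a complete null infinity. The radiation pattern determines the shape of the horizon at the fission.

## I. INTRODUCTION

A binary black hole poses an awkward boundary value problem. The event horizon, which describes the merger, does not meet past null infinity $\mathcal I^-$, where incoming radiation must vanish. The time-reversed problem is better behaved. There a white hole in equilibrium becomes distorted and splits in two. Incoming radiation can be excluded on an outgoing null hypersurface $\mathcal J^-$ which leaves the white hole horizon at an early time. Data on $\mathcal J^-$ and on the horizon then determine the waveform at $\mathcal I^+$.

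Gómez, Husa, Lehner and Winicour [1] computed this waveform numerically for the head-on fission of a nonspinning hole. Using horizon data from the conformal model [2–4], they passed from the close approximation [5] to a "bare" fission, one visible from $\mathcal I^+$, for which they reported the loss of most of the mass. Their evolutions end at or before the first caustic on the horizon, and they do not determine whether the exterior has a regular interior. We know of no later nonlinear calculation of this waveform.

In the most nonlinear examples of Ref. [1], the horizon pinches off in an affine time $\delta$ much smaller than the mass. We solve the problem in this rapid regime, at full amplitude. The solution is shown to reach $\mathcal I^+$ for arbitrary horizon data, with or without spin, and to extend beyond the fission along both legs of the trousers-shaped horizon. For every nonspinning conformal model, axisymmetric or not, we give the waveform explicitly with an error of order $\delta$. Its leading term diverges logarithmically at pinch-off, and it drives the Bondi mass negative before the fission occurs. We therefore also construct bare fissions of positive mass, with a regular interior and a complete $\mathcal I^+$. A variant leaves an anti-trapped surface in each fragment.

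Several ingredients are known. Ali and Hunter [6] showed by a formal expansion that a thin wave of large amplitude obeys the colliding plane wave equations along each ray. Yurtsever [7] used Cauchy stability to compare almost plane waves with plane ones. The polarized plane wave problem was solved by Szekeres and by Hauser and Ernst [8], and its singular expansions are given in Ref. [9]. Planar null infinity was studied by Schmidt and Hübner [10].

The rescaling we use appears in work on Christodoulou's short pulses [11], notably that of Reiterer and Trubowitz [12]. Carruth [13] combined it with Rendall's existence theorem, locally and near a flat limit. We apply it about a strongly curved limit and up to $\mathcal I^+$.

Our regular interiors follow the strategy of Li, Yu and Mei [14], who combine an isotropic pulse with gluing. Here the anisotropy of the pulse is what produces the fission. Chruściel and Mazzeo [15] constructed vacuum event horizons with several components, and Hintz [16] constructed mergers of extreme mass ratio. Neither construction removes the outgoing radiation, as the time reverse of a fission requires.

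In Secs. II and III we set up the problem and its data. Section IV gives the waveforms, and Sec. V the regular spacetimes. Subscripts $u,s,y,v,z,\xi$ denote partial derivatives. The unit sphere has metric $q_{AB}$, covariant derivative $D_A$ and Laplacian $\Delta$. The label TF denotes the trace-free part.

## II. THE DOUBLE-NULL PROBLEM FOR A RAPID FISSION

### A. Coordinates and data

We write the physical metric as $g=y^{-2}\hat g$, with

$$\hat g=2e^{2\beta}du\,dy+k_{AB}(dx^A+b^Ady)(dx^B+b^Bdy).\tag{2.1}$$

Both $u$ and $y$ label null hypersurfaces, the $x^A$ are constant along the ingoing rays, and $\mathcal I^+$ is $y=0$. We put $k_{AB}=y^2r^2h_{AB}$ with $\det h=\det q$. The possible values of $h$ form a hyperbolic plane, with metric $|dh|^2=\frac18\mathrm{tr}(h^{-1}dh)^2$.

Data are given on $\mathcal J^-$, where $u=0$ and $b^A=0$, and on an ingoing null hypersurface $\mathcal H$, where $y=y_0$. On $\mathcal H$ we set $\beta=0$, so that $u$ is affine. Except in Sec. V, $\mathcal H$ is the white hole horizon.

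For $u\le0$ the spacetime is Schwarzschild or Kerr, of mass $M$. We require $\mathcal J^-$ to be smooth from $\mathcal H$ out to a cut of $\mathcal I^+$, on which $k=q$. For Schwarzschild we take $y=1/r$, $k=q$ and $\beta=0$ on $\mathcal J^-$. For Kerr one can use the caustic-free cones of Ref. [17]. The Raychaudhuri equation makes $r$ concave in the affine parameter along $\mathcal J^-$. Since $r$ is unbounded there, it increases outward.

*Rapid data* have the form $h=h(s,x)$ on $\mathcal H$, where $s=u/\delta$ and $h$ is smooth and independent of $s$ for $s\le0$. The area radius $r_H$ of $\mathcal H$ obeys

$$r_{H,ss}=-|h_s|^2r_H.\tag{2.2}$$

On a horizon $r_{H,s}$ vanishes initially, so $r_H(s,x)$ does not depend on $\delta$. A generator pinches off at the first zero $s_*(x)\le\infty$ of $r_H$.

We call a solution *regular* if $\hat g$ is smooth up to $y=0$ and its Weyl tensor vanishes there.

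### B. The Bondi news

Because $y$ is a null coordinate, the vacuum equations give $\hat\nabla_a\hat\nabla_by=-yS_{ab}$, where $S_{ab}$ is the Schouten tensor of $\hat g$. The angular components are

$$e^{-2\beta}\partial_uk_{AB}=-2yS_{AB}.\tag{2.3}$$

Hence $k=q$ on all of $\mathcal I^+$, and we are in a Bondi conformal frame, in which the news tensor is $-2S^{\rm TF}_{AB}$ [18]. Differentiating Eq. (2.3) in $y$ gives, at $y=0$,

$$du_B=e^{2\beta}du,\qquad C_{AB}=\partial_yh_{AB},\qquad N_{AB}=\frac{\partial C_{AB}}{\partial u_B}.\tag{2.4}$$

Here $u_B$ is Bondi time, which we set to zero on $\mathcal J^-$. The energy flux per unit solid angle is $|N|^2/4\pi$, where $|N|^2=\frac18N_{AB}N^{AB}$.

### C. Dependence on parameters

We need the following form of Cauchy stability. The angular domain may be the sphere or a disc.

**Lemma 1.** *Let double-null data depend smoothly on parameters $\eta$, and suppose that:*

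*(a) All derivatives of $\hat g$ on $\mathcal J^-$ extend to $y=0$, smoothly in $(y,x,\eta)$. The Weyl tensor and its $u$ derivatives vanish on that cut.*

*(b) For $\eta=0$ there is a regular solution on $0\le u\le U$, which extends slightly across $u=U$ and $y=0$ as a solution of the conformal field equations.*

*Then for small $\eta$ there is a unique regular solution, smooth jointly in $\eta$ and the coordinates. For a disc this holds on any compact region whose causal past, at $\eta=0$, avoids the edge.*

*Proof.* We apply Rendall's reduction [19] to the conformal field equations. Their unknowns $\mathcal U$ are a frame, its connection, a conformal factor $\Theta$ with its gradient and wave operator, the Schouten tensor, and the Weyl tensor divided by $\Theta$. For any gauge source functions these equations imply a symmetric hyperbolic system. On solutions of that system the remaining equations obey a linear homogeneous symmetric hyperbolic system. Both systems propagate within the light cone [20].

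The data determine all derivatives of the metric on $\mathcal H$ and $\mathcal J^-$, through ordinary differential equations along the rays [19]. With $\Theta=y$ and hypothesis (a), they determine all derivatives of $\mathcal U$ there, smoothly in $\eta$. Borel's lemma extends these to smooth fields $\tilde{\mathcal U}_\eta$. By adding a term which vanishes to infinite order on the data surfaces, we arrange that $\tilde{\mathcal U}_0$ is the known solution.

Take the gauge source functions from $\tilde{\mathcal U}_\eta$, and write $\mathcal U=\tilde{\mathcal U}_\eta+\mathcal V$. The source in the equation for $\mathcal V$ vanishes for $\eta=0$, and it vanishes to infinite order on the data surfaces for every $\eta$. Set it to zero outside $u>0,\ y<y_0$. Multiply it by a cutoff $\chi(y/u)$, equal to one for $y\ge-u$ and to zero for $y\le-2u$. The source remains smooth.

Now solve with $\mathcal V=0$ on an earlier spacelike hypersurface. Since $\mathcal V=0$ is the solution for $\eta=0$, the standard theory of symmetric hyperbolic systems gives a solution on the whole compact region for small $\eta$, smooth in $\eta$. It vanishes to the past of the data surfaces. The remaining equations therefore hold on those surfaces, and hence in their domain of dependence, where $\chi=1$.

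In that domain $\Theta^{-2}\hat g$ is a vacuum metric, and $\Theta=0$ is the ingoing null hypersurface through the initial cut. We recover the gauge (2.1) by integrating null geodesics and rescaling the metric by $(y/\Theta)^2$. Both operations are smooth in $\eta$ and trivial at $\eta=0$. Uniqueness is part of Rendall's theorem. ∎

### D. Evolution equations along a ray

Consider data on a plane which are independent of $x^A$ and have no twist. Write $s$ for the retarded coordinate. Then $b^A=0$, and Einstein's equations are those of colliding plane waves [8]:

$$(r^2)_{sy}=0,\qquad \nabla_y(rh_s)=-r_sh_y,\qquad \beta_{sy}=\frac{r_sr_y}{r^2}-\langle h_s,h_y\rangle .\tag{2.5}$$

Here $\nabla$ and $\langle\,,\rangle$ belong to the hyperbolic plane. There are two constraints, which Eqs. (2.5) propagate:

$$r_{ss}-2\beta_sr_s=-r|h_s|^2,\tag{2.6}$$

and the same equation with $v=1/y$ in place of $s$. We take as data the values of $r$, $h$ and $\beta$ along one generator of $\mathcal H$ and along the ray of $\mathcal J^-$ which leaves it.

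**Lemma 2.** *This problem has a regular solution for $0\le s<s_*$, and the solution extends across $y=0$.*

*Proof.* The first equation gives

$$r^2(s,y)=r^2(0,y)+r_H^2(s)-r_H^2(0)\ge r_H^2(s)>0.\tag{2.7}$$

Since $yr(0,y)\to1$, both $1/r$ and $r_s$ are smooth across $y=0$. With $V=rh_s$ and $Z=h_y$, the second equation becomes

$$h_s=\frac Vr,\qquad\nabla_yV=-r_sZ,\qquad\nabla_sZ=\Big(\frac1r\Big)_yV-\frac{r_s}{r}Z.\tag{2.8}$$

This semilinear system has smooth coefficients and preserves $Z=h_y$. The norms $|V|$ and $|Z|$ obey linear differential inequalities, so Gronwall's lemma bounds them. Then $h$ stays in a compact set, and higher derivatives obey linear equations. The solution is therefore global and smooth. So is $\beta$, because $\beta_{sy}=-r_s(1/r)_y-\langle V,Z\rangle/r$.

It remains to check the Weyl tensor. At $y=0$ the Bianchi identity gives $\hat C_{abcd}\hat\nabla^dy=0$. This leaves only the component $\Psi_0$ along the outgoing rays. The Bianchi equation for $\Psi_0$ along the generators of $y=0$ is then linear and homogeneous. Since $\Psi_0$ vanishes on the initial cut, it vanishes on all of $y=0$. ∎

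**Proposition 1.** *Let $\mathcal D$ be a compact set of pairs $(s,x)$ with $0\le s<s_*(x)$. For all sufficiently small $\delta$, rapid data have a regular solution containing $\mathcal D\times[0,y_0]$. As functions of $(s,y,x,\delta)$, the fields $\beta$, $k_{AB}$ and $b^A/\delta$ are smooth up to and including $\delta=0$. At $\delta=0$, $\beta$ and $k_{AB}$ are given for each $x$ by Lemma 2. The solution is also smooth in any further parameters of the data.*

*Proof.* Fix a direction $x_0$, and put $\delta=\varepsilon^2$ and $x=x_0+\varepsilon X$ in a local chart. A constant rescaling preserves the vacuum equations, and

$$\frac{\hat g}{\delta}=2e^{2\beta}ds\,dy+k_{AB}\Big(dX^A+\frac{b^A}{\varepsilon}dy\Big)\Big(dX^B+\frac{b^B}{\varepsilon}dy\Big).\tag{2.9}$$

On any fixed disc $|X|\le L$, the data for this metric are smooth in $(\varepsilon,x_0)$, for either sign of $\varepsilon$. Its derivatives on $\mathcal J^-$ are those of the stationary solution, evaluated at $u=\varepsilon^2s$ and $x=x_0+\varepsilon X$. In that solution $b^A=O(u)$, so hypothesis (a) holds.

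At $\varepsilon=0$ the data are independent of $X$. The twist, which acquires a factor $\varepsilon$, vanishes. Lemma 2 therefore supplies hypothesis (b) for any $U<s_*(x_0)$.

Choose $L$ so large that the causal past of $|X|\le2$ lies well inside the disc. This is possible because the limiting conformal metric has bounded angular speeds. Lemma 1 gives a solution which is smooth in $(s,y,X,\varepsilon,x_0)$, and compactness of $\mathcal D$ makes the range of $\varepsilon$ uniform.

The coordinates (2.1) are defined geometrically, so by uniqueness the solutions centered on nearby directions agree where they overlap. They form a single spacetime. Evaluating at $X=0$ shows that its fields are smooth in $(s,y,x_0,\varepsilon)$.

Finally, the data are invariant under $(\varepsilon,X)\to(-\varepsilon,-X)$. At $X=0$, therefore, $\beta$ and $k$ are even in $\varepsilon$ and $b/\varepsilon$ is odd. A smooth even function of $\varepsilon$ is a smooth function of $\varepsilon^2$. ∎

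The set $\mathcal D$ may extend beyond the first pinch-off time $\min s_*$. The reason is that, during a retarded time of order $\delta$, a signal moves sideways only through an angle of order $\sqrt\delta$.

## III. NULL DATA FOR THE FISSION

Now let the initial hole be Schwarzschild, with $R=2M$. We say that the data have *constant polarization* if, along each generator, $h=\mathrm{diag}(e^{2\gamma},e^{-2\gamma})$ in a fixed orthonormal basis of $q$. The basis may vary with direction. In the notation of Ref. [1], $J=\sinh2\gamma$.

Put $a_\pm=r_He^{\pm\gamma}$ and $w=r_H^2\gamma_s$. Equation (2.2) is equivalent to

$$a_{\pm,ss}=\pm\Psi a_\pm,\qquad\Psi=w_s/r_H^2,\tag{3.1}$$

where $\Psi$ is the Weyl curvature along the generator.

Every conformal horizon model has constant polarization [3]. Such a model is built from a convex surface in flat space, whose principal radii differ by $\sigma(x)\ge0$. It has a parameter $p\ge\sigma/\sqrt{13}$. In terms of a flat affine parameter $\hat u<-\sigma/2$,

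$$e^{2\gamma}=\frac{\hat u-\sigma/2}{\hat u+\sigma/2},\qquad r_H=\Omega\sqrt{\hat u^2-\frac{\sigma^2}4},\qquad\Omega=\frac{12R(p-\hat u)}{12\hat u(\hat u-p)-\sigma^2}.\tag{3.2}$$

With $\mu^2=13p^2-\sigma^2$, the affine parameter of the horizon is given by

$$\frac{ds}{d\hat u}=\frac{9}{[12\hat u(\hat u-p)-\sigma^2]^2}\,\frac{(5p+\mu-2\hat u)^{4p/\mu+2}}{(5p-\mu-2\hat u)^{4p/\mu-2}}.\tag{3.3}$$

Multiplying $\sigma$, $p$, $\hat u$ and the affine parameter by $\delta$, at fixed $R$, leaves $\gamma$ and $r_H$ unchanged. Each model therefore generates a family of rapid data. In Ref. [1], $\sigma$ and $p$ are at most $10^{-2}$, while $R=200$.

Equations (3.2) and (3.3) give $w=\frac12\sigma\Omega^2\,d\hat u/ds$. Differentiating,

$$\frac{d\ln w}{d\hat u}=\frac{8(\hat u^2-\sigma^2/4)}{(p-\hat u)\,[(5p-2\hat u)^2-\mu^2]}>0.\tag{3.4}$$

Thus $\Psi>0$ wherever $\sigma>0$, and it stays smooth through the caustic [3].

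The model is only asymptotically stationary, with $\Psi=O(|s|^{-3})$ at early times. To start at a finite time, we switch $\Psi$ on with a smooth cutoff and move the origin of $s$ to the onset. This preserves $\Psi\ge0$. The data converge to those of the model as the cutoff recedes, because $\int|s|\Psi\,ds$ converges in the past.

A prolate spheroid gives the head-on fission. Here $s_*$ is finite except at the poles [2], and the horizon has two legs once the equatorial generators have pinched off. Proposition 1 covers both legs. For a triaxial ellipsoid most generators leave the horizon at a crossover before $s_*$ [3], and our formulas apply up to that time.

## IV. WAVEFORMS FROM RAPID FISSIONS

### A. The waveform in closed form

Write $z(s)=r_H^2(s)$. For $z,z'>0$ and $\xi\ge0$ define

$$P(z,z')=\frac2\pi\int_0^{\pi/2}\!\sqrt\zeta\,d\varphi,\qquad K(z,z',\xi)=\frac2\pi\int_0^{\pi/2}\!\sqrt{\frac{\zeta}{\zeta+\xi}}\,d\varphi,\tag{4.1}$$

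where $\zeta=z\cos^2\varphi+z'\sin^2\varphi$. Thus $2\pi P$ is the perimeter of the ellipse with semiaxes $\sqrt z$ and $\sqrt{z'}$.

**Proposition 2.** *For rapid data of constant polarization on a Schwarzschild white hole, let*

$$c(s)=\int_0^sP\big(z(s),z(s')\big)\,d\gamma(s'),\qquad\psi(s,\xi)=\int_0^sK\big(z(s),z(s'),\xi\big)\,d\gamma(s'),\tag{4.2}$$

$$T_s=\frac{r_H}{R}\exp\Big[2\int_0^\infty(z+\xi)\,\psi_\xi^2\,d\xi\Big],\qquad T(0)=0.\tag{4.3}$$

*Then, uniformly on $\mathcal D$ and with all derivatives in $s$ and $x$,*

$$\frac{u_B}{\delta}=T+O(\delta),\qquad\delta\,N_{AB}=\frac{2c_s}{T_s}\,\mathrm{diag}(1,-1)+O(\delta).\tag{4.4}$$

*Proof.* By Proposition 1 and Eq. (2.4), it suffices to solve the plane problem. Put $\xi=y^{-2}-R^2$, so that $r^2=z+\xi$. For $h=\mathrm{diag}(e^{2\psi},e^{-2\psi})$, Eq. (2.5) reduces to

$$2(z+\xi)\psi_{s\xi}+\psi_s+z_s\psi_\xi=0.\tag{4.5}$$

The expression (4.2), a form of the Abel solution [8], vanishes at $s=0$. It equals $\gamma$ at $\xi=0$, where $K=1$.

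To verify Eq. (4.5), let $H=\sqrt{\zeta/(\zeta+\xi)}$, which obeys $2(\zeta+\xi)H_\xi+H=0$. This identity cancels the terms that arise from the upper limit of integration, where $\zeta=z$. Its derivative with respect to $\zeta$ gives

$$2(z+\xi)H_{z\xi}+H_z+H_\xi=-\partial_\varphi(\sin\varphi\cos\varphi\,H_\xi).$$

The right side integrates to zero over $\varphi$, which proves Eq. (4.5).

As $y\to0$ we have $K=yP+O(y^3)$, so $C_{AB}=2c\,\mathrm{diag}(1,-1)$. The constraint along the outgoing rays reads $\partial_\xi\ln(e^{2\beta}/r_v)=2r^2\psi_\xi^2$. On the horizon $\beta=0$ and $r_v=R/r_H$, while $r_v\to1$ at infinity. Integration shows that $e^{2\beta}=T_s$ at $y=0$. ∎

The error is uniform in the amplitude. If $\gamma$ is multiplied by $\kappa\in[0,1]$, then $\delta N_{AB}$ is smooth in $(\kappa,\delta)$ and vanishes at $\kappa=0$. The error in it is therefore $O(\kappa\delta)$. For small $\kappa$ the formulas reduce to $c\simeq R\gamma$ and $T\simeq s$. At large amplitude, the kernel $P$ makes the wave depend on the entire history of the generator, and Eq. (4.3) gives the direction-dependent redshift.

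A useful check is the limiting case of an impulsive profile, $a_\pm=R(1\pm\kappa s)$. Here $\psi=\mathrm{artanh}(\kappa Rsy)$, as in the Khan–Penrose solution [21]. This gives $c=\kappa Rs$ and $T=s$, so the news is exactly linear in the amplitude all the way to pinch-off. The conformal model approaches this profile when $\sigma\ll p$, since by Eq. (3.4) $w$ saturates long before the caustic. This helps to explain why the waveforms of Ref. [1] scale so nearly linearly with the eccentricity.

### B. Mass loss

The next result holds for any polarization and for spinning holes. Let $T_s$ denote the limit of $e^{2\beta}$ at $y=0$ as $\delta\to0$, and define

$$\mathcal E(s,x)=-\frac{z_s}{2T_s}.\tag{4.6}$$

**Proposition 3.** *The energy radiated up to a smooth cut $s=s_1(x)<s_*(x)$ is*

$$E=\frac1{4\pi\delta}\oint\mathcal E\big(s_1(x),x\big)\,d\omega+O(1).\tag{4.7}$$

*If $h_s\not\equiv0$ before the cut, the Bondi energy $M-E$ is negative for small $\delta$.*

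*Proof.* Multiply Eq. (2.6) by $2r$ and let $y\to0$. By Eq. (2.7), $(r^2)_s=z_s$. Also $r_s\to0$ and $rh_s\to C_s$. Hence $z_{ss}-2\beta_sz_s=-2|C_s|^2$, which is

$$\mathcal E_s=|C_s|^2/T_s.\tag{4.8}$$

Since $\mathcal E(0)=0$, integrating the flux gives Eq. (4.7). By Eq. (2.2), $z_s\le0$, with strict inequality once the generator has been sheared. The integral in Eq. (4.7) is therefore positive. ∎

The Bondi energy is nonnegative on any cut spanned by a regular spacelike hypersurface obeying the dominant energy condition. This remains true if the hypersurface ends on apparent horizons [22]. If the horizon pinches off at all, the cut in Proposition 3 can be taken before the first pinch-off. A sufficiently rapid fission of fixed profile therefore admits no regular interior.

Our error constants are not explicit, so this does not fix the sign of the mass in any particular run of Ref. [1]. It does show that large mass losses computed from horizon data alone need not be physically attainable.

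### C. The waveform at pinch-off

**Proposition 4.** *In the setting of Proposition 2, suppose that $\Psi$ is smooth and nonnegative along a generator and does not vanish identically. Then $T$ and $\mathcal E$ have finite limits $T_*$ and $\mathcal E_*>0$ at $s_*$, and*

$$\frac{c_s}{T_s}=\frac{\mathcal E_*G}{\pi}\ln\frac1{T_*-T}+O(1),\qquad G=\int_{w>0}\frac{w_s\,r_{H,s}}{w^2}\,ds<0.\tag{4.9}$$

*Proof.* By Eq. (3.1), $a_-$ has a simple zero at $s_*$, while $a_+$ stays positive. So $z=a_+a_-$ has a simple zero. We use two properties of the kernel:

$$\int_z^\infty P_z\frac{dz'}{z'}=\frac1{\sqrt z},\qquad P_z=\frac{\ln(z'/z)+O(1)}{2\pi\sqrt{z'}}\quad(z\le z').$$

The first follows by integrating over $z'$ and using $\int_0^{\pi/2}\cos\varphi\,\mathrm{artanh}(\cos\varphi)\,d\varphi=\pi/2$. The second is the usual logarithmic estimate for a complete elliptic integral.

Insert $\gamma=\ln a_+-\frac12\ln z$ in Eq. (4.2) and differentiate. The first property cancels the term of order $z^{-1/2}$, leaving

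$$c_s=\sqrt z\,\frac{a_{+,s}}{a_+}+z_s\Big[\int_0^sP_z\,d\ln a_+-\int_{R^2}^\infty P_z\frac{dz'}{2z'}\Big].$$

The second property then gives

$$c_s=-\frac{z_sG}{2\pi}\ln\frac1z+O(1),\qquad G=\frac1R-\int_0^{s_*}\frac{d\ln a_+}{r_H}.$$

We next rewrite $G$. Since $r_{H,ss}=-w^2/r_H^3$ and $w$ is nondecreasing, $r_{H,s}/w\to0$ at the onset of the shear. An integration by parts gives

$$\frac1R-\int_0^s\frac{d\ln a_+}{r_H}=\frac{r_H\,a_{+,s}}{a_+w}+\int^s\frac{w_s\,r_{H,s}}{w^2}\,ds'.$$

The first term on the right vanishes at $s_*$. This proves the formula for $G$ and its sign.

Finally, Eqs. (4.6) and (4.8) give $(\ln\mathcal E)_s=2c_s^2/|z_s|$, which is integrable up to $s_*$. Hence $\mathcal E$ and $T_s$ have finite positive limits, and $z$ is asymptotically proportional to $T_*-T$. ∎

By Eq. (3.4), this applies to every generator of a conformal model with $\sigma>0$. In the rapid limit, a caustic is seen at a finite Bondi time as a logarithmic spike of finite energy. The news has reversed its sign by then.

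## V. FISSION WITH A REGULAR INTERIOR

Proposition 3 suggests that the energy should leave in a pulse of amplitude $\sqrt\delta$, and that the horizon should pinch off afterward. Let $W$ be the white hole region, the set of points which cannot be reached from $\mathcal I^-$ by a timelike curve.

Choose a smooth trace-free tensor $\mathcal C_{AB}(s,x)$, supported in $0<s<1$, with $\int|\mathcal C_s|^2ds=1$ in every direction. For example, take finitely many trace-free tensors with no common zero, multiply them by disjoint bumps in $s$, and normalize the sum.

Also choose a smooth function $f$ on the sphere containing only harmonics with $\ell\ge2$. Define $F$, again with $\ell\ge2$, by

$$4(\Delta+1)F=\Delta(\Delta+2)f.\tag{5.1}$$

**Proposition 5.** *There is a constant $m_0>0$ with the following property. For small $\alpha>0$, put $\delta=\alpha^4$ and $\mathcal E=M-m_0\alpha^2-\alpha F$. Then there is a smooth vacuum spacetime, with an asymptotically flat Cauchy surface $\Sigma\cong\mathbb R^3$, such that:*

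*(i) Before the pulse the exterior is exactly Schwarzschild, of mass $M$. This region includes all of $\mathcal I^-$.*

*(ii) $\mathcal I^+$ is smooth and complete, future timelike infinity is regular, and the end of the horizon is visible from $\mathcal I^+$.*

*(iii) For $0\le u_B\le\delta$,*

$$N_{AB}=\sqrt{\mathcal E/\delta}\;\partial_s\mathcal C_{AB}(u_B/\delta,x)+O(\sqrt\delta).\tag{5.2}$$

*All later radiation carries a total energy $O(\alpha^2)$.*

*(iv) Magnified by $1/\alpha$ about a suitable point, $W$ converges as $\alpha\to0$ to the subset of Minkowski space*

$$W_f=\{t+\boldsymbol\omega\cdot\mathbf x\le f(\boldsymbol\omega)\ \text{for all unit vectors }\boldsymbol\omega\}.\tag{5.3}$$

Convergence means that compact sets inside or outside $W_f$ eventually lie inside or outside the magnified $W$.

### A. Construction

*The pulse.* Let $\mathcal H$ be the spherical ingoing null cone which meets $\mathcal J^-$ at $r=M$, inside the white hole. Initially $r_{H,u}=\frac12$. This changes the data for Eq. (2.2) only at order $\delta$, so Proposition 1 still applies. The horizon is the hypersurface $y=1/R$.

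For now let $\mathcal E=M-\mathcal M$ with $\mathcal M=m+\alpha F$, and treat $m$ and $\alpha$ as independent. On $\mathcal H$ prescribe $h=q\exp(\kappa\sqrt{\mathcal E}\,\mathcal C/M)$.

At $\delta=0$, linearizing Eq. (2.8) in $\kappa$ shows that $rh_s$ is independent of $y$. A quarter turn of the plane reverses $\kappa$, so $C_{AB}$ is odd in $\kappa$ and $\beta$ is even. At $\kappa=0$ the solution is Schwarzschild for every $\delta$. Hence

$$C_{AB}=\kappa\sqrt{\mathcal E}\,\mathcal C_{AB}+O(\kappa^3+\kappa\delta),\qquad u_B/\delta=s+O(\kappa^2+\delta).$$

Setting $\kappa=\varepsilon$ and $\delta=\varepsilon^2$ gives Eq. (5.2).

*After the pulse.* Consider the double-null problem on the cone $u=\delta$ and on $\mathcal H$, where $h=q$ for $u\ge\delta$. Its data are smooth in $\eta=(\varepsilon,m,\alpha)$, by Proposition 1 and Eq. (2.2).

At $\varepsilon=0$ the cone has $k=q$ and $\beta=b^A=0$, and the twist vanishes. Equation (2.2) gives $r_{H,u}=\frac12-\mathcal E/M$. Along this shear-free cone the propagation equations keep the twist and the ingoing shear zero, and they give $\partial_r(rr_u)=-\frac12$. Thus

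$$r_u=-\tfrac12\,(1-2\mathcal M/r)\qquad(\varepsilon=0,\ u=\delta).\tag{5.4}$$

At $\eta=0$ the data are Minkowskian.

We check hypothesis (a). A $j$th derivative in $u$ on the cone is $\varepsilon^{-2j}$ times an $s$ derivative of the pulse solution, and the latter is smooth up to $y=0$. For $y>0$ the propagation equations show that the quotient is smooth in $\eta$. So the first $2j$ Taylor coefficients in $\varepsilon$ of the numerator vanish for $y>0$, and by continuity also at $y=0$. The quotient is therefore smooth up to $y=0$. The condition on the Weyl tensor is inherited from the pulse solution.

Lemma 1 now gives a regular solution for $0\le u-\delta\le0.6R$, smooth in $\eta$ and flat at $\eta=0$. Introduce coordinates by $t-\bar r=u-\delta$ and $t+\bar r=2/y$. Then $\mathcal H$ is $t+\bar r=R$, and the horizon is $t+\bar r=2R$.

*The interior.* The annulus $t=0.75R$, $0.3R<\bar r<0.6R$ lies in this solution, inside the white hole. We use the obstruction-free gluing of Czimek and Rodnianski, in the form proved by Mao, Oh and Tao [23, Theorem 1.7 and Remark 1.9]. With flat inner data it reads as follows.

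> Fix a Sobolev index $n\ge2$ and an annulus whose radii have ratio two. There is $\nu>0$ with the following property. Suppose that smooth vacuum data on the annulus are within $d$ of flat data in $H^n\times H^{n-1}$. Suppose that their averaged linearized charges (energy, momentum, center of mass and angular momentum) obey $|\mathbf P|+|\mathbf C|+|\mathbf J|+d^2<\nu\mathbf E$ and $\mathbf E<\nu$. Then the data extend smoothly to vacuum data on the enclosed ball, within $O(\sqrt{\mathbf E})$ of flat data.

Our charges are smooth in $\eta$. Their terms linear in $\alpha$ vanish by rotational covariance, because the charges have $\ell\le1$ and $F$ has $\ell\ge2$. Their terms linear in $m$ are those of Schwarzschild. Thus, up to errors $O(|\varepsilon|+\alpha^2+m^2)$, we have $\mathbf E=8\pi m$ and the other charges vanish. Also $d=O(|\varepsilon|+\alpha+m)$.

Take $\varepsilon=\alpha^2$ and $m=m_0\alpha^2$. The hypotheses hold if $m_0$ is first chosen large and $\alpha$ is then chosen small. The filled ball is within $O(\alpha)$ of flat data, with as many derivatives as we wish.

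*The future.* Continue the ball as a spacelike hypersurface which stays after the pulse and reaches $\mathcal I^+$. Its conformal data are within $O(\alpha)$ of data on a hyperboloidal slice of Minkowski space. By Friedrich's theorem [24], data close enough to the Minkowskian ones in a high Sobolev norm develop a smooth, future complete $\mathcal I^+$ and a regular $i^+$. All future-directed null geodesics reach $\mathcal I^+$. The energy estimates keep the development within $O(\alpha)$ of Minkowski space. This proves (ii).

The pulse removes an energy $M-O(\alpha^2)$, and the Bondi energy stays nonnegative. This completes (iii).

*The Cauchy surface.* Continue the ball instead along a curve on which $u$ and $y$ both decrease, crossing the pulse while still inside the horizon. Such a hypersurface is spacelike for any metric (2.1). It enters the Schwarzschild region and can be continued there across the horizon to spatial infinity. This is $\Sigma$. Its future development contains the regions constructed above, and its past development contains the Schwarzschild exterior. This proves (i).

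### B. The shape of the horizon

Take any sequence $\alpha\to0$. After the pulse, the metric is flat up to $O(\alpha)$. Along a subsequence the deviation, divided by $\alpha$, converges to a linearized vacuum solution. This solution is regular at the vertex of the flat cone $t+\bar r=2R$, which we take as origin.

The horizon generator from the direction $\boldsymbol\omega$ is

$$\lambda\,(-1,\boldsymbol\omega)+\alpha\,(t_1,\mathbf x_1)(\lambda,\boldsymbol\omega)+o(\alpha),$$

where $\lambda$ is affine and equals $R$ at the end of the pulse.

The generators are orthogonal to the null hypersurface that they generate. At $\lambda=0$ this gives $D_At_1+\boldsymbol\omega\cdot D_A\mathbf x_1=0$. Put $\tilde f=t_1+\boldsymbol\omega\cdot\mathbf x_1$ at $\lambda=0$. Then $D_A\tilde f$ is the tangential part of $\mathbf x_1$. After magnification, the generator tends to a null line in the plane $t+\boldsymbol\omega\cdot\mathbf x=\tilde f(\boldsymbol\omega)$.

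Let $L=(-1,\boldsymbol\omega)$ and $\underline L=(-1,-\boldsymbol\omega)$, and let $e_A$ be an orthonormal transverse basis. Write the linearized curvature components as

$$\mathcal R_{AB}=\mathrm{Riem}(e_A,L,e_B,L),\quad\mathcal B_A=\tfrac12\mathrm{Riem}(e_A,L,\underline L,L),\quad\mathcal P=\tfrac14\mathrm{Riem}(\underline L,L,\underline L,L).$$

The Jacobi matrix of the generators is $\lambda\mathbb 1+\alpha\mathsf J+o(\alpha)$, where $\mathsf J''=-\lambda\mathcal R$ and primes denote $\lambda$ derivatives. At $\lambda=0$ the symmetric trace-free part of $\mathsf J$ is $(D_AD_B\tilde f)^{\rm TF}$.

The linearized shear is $\lambda^{-2}(\lambda\mathsf J'-\mathsf J)^{\rm TF}$, and it vanishes at $\lambda=R$. Integrating $(\lambda\mathsf J'-\mathsf J)'=-\lambda^2\mathcal R$ gives

$$(D_AD_B\tilde f)^{\rm TF}=-\int_0^R\lambda^2\mathcal R_{AB}\,d\lambda.\tag{5.5}$$

The linearized Bianchi identities along the cone are

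$$(\lambda^4\mathcal B_A)'=\lambda^3D^B\mathcal R_{AB},\qquad(\lambda^3\mathcal P)'=\lambda^2D^A\mathcal B_A.$$

Take the double divergence of Eq. (5.5) and integrate by parts. The curvature is bounded at the vertex, so only the outer end contributes:

$$\tfrac12\Delta(\Delta+2)\tilde f=-R^3\,(D^A\mathcal B_A+\mathcal P)\big|_{\lambda=R}.\tag{5.6}$$

In particular, the result is independent of how the interior was filled.

To first order in $\alpha$, the sphere $\lambda=R$ is round, with no shear or twist and with convergence given by Eq. (5.4). The Gauss and Codazzi equations give $\mathcal P=-2F/R^3$ and $\mathcal B_A=-2D_AF/R^3$. Equation (5.6) becomes $\Delta(\Delta+2)\tilde f=4(\Delta+1)F$. Hence $\tilde f-f$ contains only $\ell\le1$, and a translation removes it. At large $\ell$ this relation reduces to the Dray–'t Hooft equation for the delay of a ray crossing a null shell [25], with the same coefficient.

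It remains to identify the region. A point with $t+\boldsymbol\omega\cdot\mathbf x>f(\boldsymbol\omega)$ lies in the timelike future of the corresponding null line. For small $\alpha$ it lies in the timelike future of the actual generator, and so outside $W$.

Conversely, suppose that a point interior to $W_f$ lay outside $W$ along a sequence. The vertical timelike line below it eventually enters $W$, so it meets a horizon generator. Comparing spatial positions shows that this happens at $\lambda=O(\alpha)$. In the limit the point would lie on or above one of the planes, which is a contradiction.

Both arguments are uniform on compact sets, and the original sequence was arbitrary. This proves (iv) and completes Proposition 5. ∎

The boundary of $W_f$ is the ingoing wavefront of a convex surface whose support function is $f$ plus a constant. Such wavefronts are the starting point of the conformal model, and here they arise dynamically. For $f=\omega_3^2-\frac13$ the surface is prolate and $F=-\frac65f$. The head-on geometry thus accompanies an excess of radiation along the axis.

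To exhibit a fission, take the slightly triaxial choice

$$f=\omega_3^2+\tfrac1{10}(\omega_1^2-\omega_2^2)-\tfrac13,\tag{5.7}$$

and absorb the constant into the origin of $t$. Let $\Sigma_2$ be the graph $t=\tau(x_3)$ over $|\mathbf x|\le4$. Here $\tau$ is smooth, $\tau(0)=\frac18$, $\tau=-\frac38$ for $|x_3|\ge0.9$, and $-\frac38\le\tau\le\frac18$ with $|\tau'|<1$.

The disc $x_3=0$ of $\Sigma_2$ lies outside $W_f$, as one sees by taking $\boldsymbol\omega=(0,\pm1,0)$. So does the boundary of $\Sigma_2$, since $W_f\subset\{t\le1-|\mathbf x|\}$. The points $Q_\pm=(-\frac38,0,0,\pm1)$ lie in the interior of $W_f$, because $\omega_3^2\mp\omega_3-\frac1{10}>-\frac38$.

For small $\alpha$, therefore, $\Sigma_2$ is spacelike and meets $W$ in at least two components. The earlier slice $\Sigma$ meets $W$ in a single ball. This is a bare fission.

### C. Fragments with anti-trapped surfaces

As for any event horizon, the number of components depends on the slicing [26]. The fragments can also be given an invariant identity.

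**Proposition 6.** *For the choice (5.7) and small $\alpha$, the spacetime can be altered so that two different components of $W\cap\Sigma_2$ each contain an anti-trapped sphere. Property (i) and the pulse (5.2) are unchanged.*

*Proof.* We use a gluing theorem of Hintz [27].

> Suppose that smooth vacuum data have no Killing initial data on a connected precompact domain. Then a small rescaled copy of an asymptotically flat vacuum data set can be glued in at any point of the domain, with no change outside the domain. As the scale tends to zero, the data converge smoothly to the original data away from the point. After rescaling, they converge to the inserted data near it.

We insert a slice of Schwarzschild which enters its white hole, and so contains anti-trapped spheres.

Let $\mathcal W$ be the part of the interior of $W$ lying to the future of $\Sigma$ and after the pulse. It is causally convex, and hence globally hyperbolic. We first show that it has no Killing field for small $\alpha$.

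Otherwise, normalize a sequence of Killing fields by their values and first derivatives at a point. By Killing transport, a subsequence converges near the cone $u=\delta$ to a nonzero Killing field $Y$ of flat space. This field preserves the linearized Weyl tensor. On the cone, in a tetrad adapted to the outgoing rays, that tensor has $\Psi_0=\Psi_1=0$ and $\Psi_2=-F/r^3$.

Split $Y$ into a translation and a Lorentz generator which fixes the vertex of this cone. The Lorentz part preserves the conditions $\Psi_0=\Psi_1=0$. The translation has $u$ component $a(x)$, with $\ell\le1$. By the Bianchi identity, it changes $\Psi_1$ by a nonzero multiple of $a\,\eth F+3F\,\eth a$. Hence $a^3F$ is constant. Since $F$ has zeros but does not vanish identically, $a=0$.

The Lorentz part must then preserve $F/r^3$, and in particular the zero set of $F=-\frac65f$. That set consists of two ovals which are not circles, and no nonzero conformal Killing field of the sphere preserves such a curve. Thus $Y=0$, a contradiction.

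A thin tube in the plane $t=-\frac38$, around the segment from $Q_-$ to $Q_+$, lies in $\mathcal W$. A compact, acausal, spacelike hypersurface with boundary extends to a Cauchy surface [28]. So the tube extends to a Cauchy surface of $\mathcal W$, which has no Killing initial data [29].

Killing initial data obey a linear total differential system and form a finite-dimensional space. Some connected precompact domain $\mathcal O$ containing the tube therefore has none. This remains true if we remove small balls about $Q_\pm$ or perturb the data slightly. Extend the closure of $\mathcal O$ to a Cauchy surface of the whole spacetime, and insert holes at $Q_+$ and $Q_-$ in succession.

The causal past of $\mathcal O$ lies inside $W$, and its causal future lies after the pulse. So property (i) and Eq. (5.2) are unaffected, and the inserted holes cannot be reached from $\mathcal I^-$.

Near $Q_\pm$, the surface $\Sigma_2$ coincides with $\mathcal O$. The rest of it is causally disjoint from small balls about these points, so it persists by Cauchy stability. So do the timelike curves which reach its equatorial disc and its boundary from the unaltered exterior. The two holes therefore lie in different components of $W\cap\Sigma_2$. ∎

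## VI. CONCLUSIONS

For a rapid fission, the numerical evolution of Ref. [1] is replaced by the quadratures (4.2) and (4.3). They hold at full amplitude and without axisymmetry, and they continue beyond the fission until each generator pinches off. For a spinning hole or a varying polarization, the waveform follows with the same error from the regular two-dimensional system (2.8). We have not solved that system in closed form.

Rapid fissions of large amplitude radiate more energy than the hole contains. Bare fission itself is nevertheless compatible with a regular interior and positive energy. In the spacetimes of Proposition 5, a single explicit pulse carries away a fraction of the mass arbitrarily close to one. Its angular pattern fixes the final shape of the horizon through Eq. (5.1). Reversed in time, Proposition 6 gives a vacuum merger of two black holes which ends in an exactly Schwarzschild exterior with no outgoing radiation. This is the kind of solution sought in the first stage of the program of Ref. [1].

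These results are asymptotic. The logarithm in Eq. (4.9) belongs to the limit $\delta\to0$, and we have not determined its fate at fixed $\delta$. The fragments in Sec. V are small compared with the initial hole. We have not followed the inserted holes of Proposition 6 to late times, so property (ii) is not claimed for that variant. A regular fission into two fragments, each of mass comparable to $M$, remains to be constructed.
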